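\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\W}{W_D^{2,r}(\Omega)}
\newcommand{\Po}{\mathcal P^{\circ}}
\newcommand{\So}{\mathcal S}
\newcommand{\Ia}{\mathcal I_a}

\begin{document}

\title{The ground state curve of an indefinite sublinear Dirichlet problem: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kaufmann, Ramos Quoirin and Umezu on the
ground states $U_q$, $0<q<1$, of
\[
-\Delta u=a(x)u^q\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\]
where $a$ may change sign. Uniqueness and maximality come from one observation: for
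positive solutions $u$ and $v$, the function $(u^{1-q}-v^{1-q})^{1/(1-q)}$ is
subharmonic where $u>v$. Continuity in $q$ and the limits at $q=0$ and $q=1$ then
follow from one compactness argument and one integration by parts. No bifurcation
theory is used, and the original hypotheses on the boundary decay of $a$ and on the
shape of its positivity set are not needed.
\end{abstract}

\section{Introduction}

Given a smooth bounded domain $\Omega\subset\mathbb R^N$, $N\ge1$, and an exponent
$q\in(0,1)$, consider
\[
\begin{cases}
-\Delta u=a(x)u^q&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\leqno{(P_{a,q})}
\]
We work in the setting of \cite{KRQU}. The weight $a$ lies in $L^r(\Omega)$ with
$N<r<\infty$, the largest open set $\Omega_+\subset\Omega$ on which $a>0$ a.e.\ is
nonempty, and $a\le0$ a.e.\ outside $\Omega_+$. Solutions are taken in
\[
\W:=\{u\in W^{2,r}(\Omega):u=0\text{ on }\partial\Omega\}.
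\]
When $a$ changes sign, a nontrivial nonnegative solution can vanish on an open set.
In particular it need not belong to the open cone
\[
\Po:=\{u\in C_0^1(\overline\Omega):u>0\text{ in }\Omega,\
\partial_\nu u<0\text{ on }\partial\Omega\}.
\]
We write $\Ia$ for the set of $q\in(0,1)$ such that $(P_{a,q})$ has a solution in
$\Po$. A \emph{ground state} is a nonnegative global minimizer in $H_0^1(\Omega)$ of
\[
I_q(u):=\frac12\int_\Omega|\nabla u|^2-\frac1{q+1}\int_\Omega a|u|^{q+1},
\qquad q\in[0,1).
\]

Kaufmann, Ramos Quoirin and Umezu \cite[Theorem 1.2]{KRQU} proved that the ground
states form a continuous curve and determined its ends. They take uniqueness from
\cite{KLP}, and positivity for $q$ near $1$ from the method of \cite{KRQU17}.
Maximality follows \cite{BPT} and requires
\[
\begin{array}{l}
\Omega_+\text{ has finitely many components}\\
\text{and satisfies an inner sphere condition.}
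\end{array}
\leqno{(H_+)}
\]
The limit at $q=1$ is found by a Lyapunov--Schmidt reduction and the Morse lemma.
This involves two derivatives of $u\mapsto au^q$, and requires
\[
|a(x)|\le C\operatorname{dist}(x,\partial\Omega)^\alpha\text{ near }\partial\Omega,
\text{ for some }\alpha>1-\tfrac1N.
\leqno{(H_1)}
\]

For bounded weights, the same authors later proved without $(H_+)$ that the ground
state is the only solution positive in $\Omega_+$ \cite{KRQU20}. That proof has two
steps. Hidden convexity, with its equality case, gives uniqueness of the minimizer.
The generalized Picone inequality of \cite{BF} then shows that a solution positive in
$\Omega_+$ is a minimizer. The recent paper \cite{CSS} follows the same scheme. As for
$q\to1$, the limit was computed without bifurcation theory by Ercole \cite{E} for
constant weights, and in \cite{CMSS} for a weight on $\mathbb R^N$ with values $\pm1$.

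Let $\So(f)\in\W$ be the solution of $-\Delta u=f\in L^r(\Omega)$. Let $\lambda_1$ be
the first positive Dirichlet eigenvalue of $-\Delta\phi=\lambda a\phi$, let $\phi_1>0$
be its eigenfunction with $\int_\Omega\phi_1^2=1$, and put
\[
t_*:=\exp\left[-\frac{\int_\Omega a\phi_1^2\log\phi_1}{\int_\Omega a\phi_1^2}\right].
\]
Our main purpose is a short proof of the following statement. It contains all of
\cite[Theorem 1.2]{KRQU} and assumes neither $(H_+)$ nor $(H_1)$.

\begin{theorem}\label{main}
For each $q\in[0,1)$ there is exactly one ground state $U_q$, and the map
$q\mapsto U_q$ belongs to $C([0,1);\W)$. Moreover:
\begin{enumerate}
\item For $q\in(0,1)$, $U_q$ solves $(P_{a,q})$ and is positive in $\Omega_+$. Every
nonnegative solution $u$ satisfies $u\le U_q$, and $u=U_q$ if $u>0$ in $\Omega_+$.
\item If $\So(a)\ge0$ then $U_0=\So(a)$, so that $U_q\to\So(a)$ in $\W$ as $q\to0^+$.
\item As $q\to1^-$, we have $\lambda_1^{1/(1-q)}U_q\to t_*\phi_1$ in $\W$. Hence:
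\begin{itemize}
\item if $\lambda_1>1$, then $U_q\to0$ in $\W$;
\item if $\lambda_1<1$, then $\|U_q\|_\infty\to\infty$;
\item if $\lambda_1=1$, then $U_1:=t_*\phi_1$ extends the curve continuously to
$[0,1]$. Thus the curve bifurcates into $q<1$, at $(1,t_*\phi_1)$, from the half-line
of solutions $\{(1,s\phi_1):s>0\}$.
\end{itemize}
\item $\Ia=\{q\in(0,1):U_q\in\Po\}$. This set is open and contains every $q<1$ close
enough to $1$.
\end{enumerate}
\end{theorem}

The same method also gives the positivity and stability theorems of \cite{KRQU}.

\begin{theorem}\label{second}\strut
\begin{enumerate}
\item $\Ia=(q_a,1)$ for some $q_a\in[0,1)$.
\item If $\So(a)>0$ in $\Omega$, then $U_q>0$ in $\Omega$ for all $q\in(0,1)$. If in
addition $\So(a)\in\Po$, or $a\ge0$ near $\partial\Omega$, or $\Omega$ is a ball and
$a$ is radial, then $q_a=0$.
\item If $q\in(0,1)$ and $U_q>0$ in $\Omega$, then $U_q$ is linearly stable:
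\[
\int_\Omega\big(|\nabla\psi|^2-qaU_q^{q-1}\psi^2\big)\ge(1-q)\int_\Omega|\nabla\psi|^2
\quad\text{for all }\psi\in C_c^\infty(\Omega).
\]
\end{enumerate}
\end{theorem}

\begin{remark}\strut
\begin{enumerate}
\item The unknown $u^{1-q}$ is classical in uniqueness proofs \cite{Sp,BPT,BK,DS}.
The difference $u^{1-q}-v^{1-q}$ satisfies an elliptic inequality whose drift is
singular where the solutions vanish. Our simplification is to raise this difference
to the power $1/(1-q)$. The drift disappears and only a convexity inequality remains,
as in the proof of Kato's inequality. We have not found this step in the literature.
\item The other ingredients are known. The normalized extremals of Section \ref{s2}
are used in \cite{KLP,E,KRQU20,CMSS}, and the argument for positivity in $\Omega_+$ is
that of \cite{KRQU}. Testing with $\phi_1$ to find the limiting amplitude appears, for
constant weights, in \cite{E}, where it is attributed to \cite{DDM}.
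\item Theorem \ref{main} confirms that $(H_1)$ is superfluous, as expected in
\cite[Remark 1.7]{KRQU}. At $q=0$ it replaces $C^1$ convergence along subsequences by
$W^{2,r}$ convergence of the whole family. Theorem \ref{second} (i) answers the
question in \cite[Remark 5.3 (i)]{KRQU}. Together, the two theorems also cover
\cite[Theorems 1.4 and 1.5]{KRQU}, where stability is likewise obtained as positivity
of the linearization. The local continuations to $q<0$ and $q>1$ found in \cite{KRQU}
are not part of these statements and are not treated here.
\end{enumerate}
\end{remark}

Section \ref{s2} contains the comparison principle and the construction of $U_q$.
Section \ref{s3} deals with the dependence on $q$. These two sections suffice for
Theorem \ref{main}. Section \ref{s4} adds the two results needed for Theorem
\ref{second} and concludes both proofs.

\subsubsection*{Notation and standard facts}

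We write $\|u\|:=\|\nabla u\|_{L^2(\Omega)}$, $r':=r/(r-1)$, $a^\pm:=\max(\pm a,0)$ and
$d(x):=\operatorname{dist}(x,\partial\Omega)$. The outer normal is $\nu$, and
$C_0^1(\overline\Omega)$ consists of the $C^1(\overline\Omega)$ functions vanishing on
$\partial\Omega$. Besides the maximum principles for subharmonic functions, we use
only the following linear theory.
\begin{itemize}
\item[(F1)] The map $\So:L^r(\Omega)\to\W$ is an order preserving isomorphism. The
embeddings $\W\subset C_0^1(\overline\Omega)$ and $H_0^1(\Omega)\subset L^{2r'}(\Omega)$
are compact. If $u\in\W$, then $\Delta u=0$ a.e.\ on $\{u=0\}$. See
\cite[Chapters 7 and 9]{GT}.
\item[(F2)] If $u\in H_0^1(\Omega)$ is a weak solution of $-\Delta u=f$, with
$|f|\le M|a|(1+|u|)$ and $\|u\|\le M$, then $u\in\W$ and
$\|u\|_{W^{2,r}}\le C(M,a,r,\Omega)$. This is the usual bootstrap. Starting from
$s=2r'$, each use of the $L^p$ estimate and the Sobolev embedding lowers $1/s$ by
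$1/N$ in the bound on $\|u\|_{L^s}$, until $u$ is bounded.
\item[(F3)] We have $1/\lambda_1=\max\{\int_\Omega av^2:\|v\|\le1\}$, the only
maximizers are $\pm\phi_1/\|\phi_1\|$, and $\phi_1\in\Po$. See \cite[Chapter 1]{dF}.
For unbounded $a$, the sign of $\partial_\nu\phi_1$ is also covered by Lemma
\ref{hopf}, which does not depend on the other results below.
\end{itemize}

\section{Comparison and the ground state}\label{s2}

\begin{lemma}\label{comp}
Let $q\in(0,1)$, and let $v\ge0$ be a solution of $(P_{a,q})$ with $v>0$ in $\Omega_+$.
Let $0\le u\in C(\overline\Omega)$ vanish on $\partial\Omega$. Suppose that on the open
set $\{u>0\}$ it is of class $W^{2,r}_{\rm loc}$ and satisfies $-\Delta u\le au^q$.
Then $u\le v$.
\end{lemma}

\begin{proof}
For $s>t>0$ let $H(s,t):=(s^{1-q}-t^{1-q})^{1/(1-q)}$. Then
\[
H_s=(H/s)^q,\qquad H_t=-(H/t)^q.
\]
Moreover $H$ is convex, because $H(s,t)=t\,h(s/t)$, where $h:=H(\cdot,1)$ has the
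increasing derivative $h'(\tau)=(1-\tau^{q-1})^{q/(1-q)}$.

For $\varepsilon>0$ let $D_\varepsilon:=\{u>v+\varepsilon\}\Subset\Omega$ and
$w_\varepsilon:=H(u,v+\varepsilon)\in W^{2,r}_{\rm loc}(D_\varepsilon)$. We have
$0<w_\varepsilon\le u$ in $D_\varepsilon$, and $w_\varepsilon$ tends to $0$ at
$\partial D_\varepsilon$. By convexity, a.e.\ in $D_\varepsilon$,
\begin{align*}
-\Delta w_\varepsilon\le-H_s\Delta u-H_t\Delta v
&\le a\,w_\varepsilon^q\Big[1-\Big(\frac v{v+\varepsilon}\Big)^q\Big]\\
&\le\|u\|_\infty^q\,a^+\Big[1-\Big(\frac v{v+\varepsilon}\Big)^q\Big]=:f_\varepsilon .
\end{align*}
The function $f_\varepsilon\ge0$ is defined on all of $\Omega$, and
$\So(f_\varepsilon)\ge0$. The weak maximum principle therefore gives
$w_\varepsilon\le\So(f_\varepsilon)$ in $D_\varepsilon$.

Since $v>0$ a.e.\ on $\{a>0\}$, dominated convergence shows that $f_\varepsilon\to0$ in
$L^r(\Omega)$ as $\varepsilon\to0$. Hence $\So(f_\varepsilon)\to0$ uniformly. At a point
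where $u>v$ we would obtain $(u^{1-q}-v^{1-q})^{1/(1-q)}\le0$ in the limit, which is
impossible.
\end{proof}

To treat $q=1$ together with the other exponents, we separate the shape of the ground
state from its size. For $q\in[0,1]$ set
\begin{gather*}
K:=\{v\in H_0^1(\Omega):v\ge0,\ \|v\|\le1\},\\
J_q(v):=\int_\Omega av^{q+1},\qquad m(q):=\max_KJ_q .
\end{gather*}
We give $K$ the topology of $L^{2r'}(\Omega)$, in which it is compact. The map
$(q,v)\mapsto J_q(v)$ is continuous on $[0,1]\times K$, by dominated convergence and the
bound $|a|v^{q+1}\le|a|(1+v^2)$. So $m$ is well defined and continuous. Functions
supported in $\Omega_+$ show that $m>0$. By homogeneity, every maximizer has $\|v\|=1$.

\begin{proposition}\label{gs}
For each $q\in[0,1]$, $J_q$ has exactly one maximizer $V_q$ in $K$. For $q<1$, the only
ground state is $U_q=m(q)^{1/(1-q)}V_q$. Assertion (i) of Theorem \ref{main} holds,
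$U_0=\So(a)$ if $\So(a)\ge0$, and
\begin{equation}\label{eqV}
-\Delta V_q=m(q)^{-1}aV_q^q\qquad\text{for }q\in(0,1].
\end{equation}
\end{proposition}

\begin{proof}
For $q=1$ this is (F3), with $V_1=\phi_1/\|\phi_1\|$ and $m(1)=1/\lambda_1$.

Let $q<1$. As $I_q(u)=I_q(|u|)$, it is enough to minimize over the functions $tv$ with
$t\ge0$, $v\in K$ and $\|v\|=1$. For these,
\[
I_q(tv)=\frac{t^2}2-\frac{t^{q+1}}{q+1}J_q(v)\ge\frac{t^2}2-\frac{t^{q+1}}{q+1}m(q),
\]
and the right side is minimal only at $t=m(q)^{1/(1-q)}$. So the ground states are
exactly the functions $m(q)^{1/(1-q)}v$ with $v$ a maximizer of $J_q$. In particular
they exist, and uniqueness of the ground state implies that of the maximizer.

If $q=0$, then on the convex cone of nonnegative functions $I_0$ equals the strictly
convex functional $\frac12\|u\|^2-\int_\Omega au$. Hence $U_0$ is unique. The minimizer
of this functional over all of $H_0^1(\Omega)$ is $\So(a)$, so $U_0=\So(a)$ when
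$\So(a)\ge0$.

If $0<q<1$, any ground state $U$ is a critical point of $I_q$. By (F2) it solves
$(P_{a,q})$, and rescaling gives \eqref{eqV}. Suppose that $U$ vanishes at a point of
$\Omega_+$. Being superharmonic in $\Omega_+$, it then vanishes on a ball
$B\subset\Omega_+$. For $0\le\psi\in C_c^\infty(B)$, $\psi\not\equiv0$, and small $t>0$,
\[
I_q(U+t\psi)=I_q(U)+I_q(t\psi)<I_q(U),
\]
a contradiction. So $U>0$ in $\Omega_+$. Lemma \ref{comp} now gives $u\le U$ for every
nonnegative solution $u$, and also $U\le u$ if $u>0$ in $\Omega_+$. In particular any
two ground states coincide.
\end{proof}

\section{Dependence on the exponent}\label{s3}

\begin{proposition}\label{cont}
The map $q\mapsto V_q$ belongs to $C([0,1];\W)$, and $-\Delta U_0=a\chi_{\{U_0>0\}}$.
\end{proposition}

\begin{proof}
Let $q_n\to q\in[0,1]$ with $q_n\in(0,1]$, and write $v_n:=V_{q_n}$. Every limit point of
$(v_n)$ in $K$ maximizes $J_q$, so $v_n\to V_q$ in $K$. Since $\min_{[0,1]}m>0$,
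\eqref{eqV} and (F2) show that $(v_n)$ is bounded in $\W$. Therefore $V_q\in\W$, and
$v_n\to V_q$ weakly in $\W$ and uniformly. By \eqref{eqV} and (F1), it remains to check
that $av_n^{q_n}$ converges strongly in $L^r(\Omega)$.

If $q>0$, this holds because $v_n^{q_n}\to V_q^q$ uniformly. If $q=0$, the functions
$v_n^{q_n}$ are uniformly bounded and tend to $1$ pointwise outside $Z:=\{V_0=0\}$. On
$Z$ we have $av_n^{q_n}\rightharpoonup-m(0)\Delta V_0=0$ weakly in $L^r(Z)$. Testing with
$|a|^{r-1}\operatorname{sgn}a\in L^{r'}(Z)$ gives
\[
\int_Z|av_n^{q_n}|^r\le C\int_Z|a|^rv_n^{q_n}\to0 .
\]
Thus $av_n^{q_n}\to a\chi_{\{V_0>0\}}$ in $L^r(\Omega)$. This also gives the equation for
$U_0=m(0)V_0$.
\end{proof}

\begin{proposition}\label{limit}
As $q\to1^-$, $\lambda_1^{1/(1-q)}U_q\to t_*\phi_1$ in $\W$.
\end{proposition}

\begin{proof}
Put $\mu(q):=\lambda_1m(q)$ and $k:=1/\|\phi_1\|$, so that $V_1=k\phi_1$. Testing
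\eqref{eqV} with $\phi_1$ gives $\int_\Omega aV_q^q\phi_1=\mu(q)\int_\Omega aV_q\phi_1$,
that is,
\begin{equation}\label{test}
\frac{\mu(q)-1}{1-q}\int_\Omega aV_q\phi_1=\int_\Omega a\phi_1\,\frac{V_q^q-V_q}{1-q}.
\end{equation}
For $s>0$ we have $(s^q-s)/(1-q)=-s^\theta\log s$ for some $\theta\in(q,1)$. The function
$(\theta,s)\mapsto s^\theta\log s$, extended by $0$ at $s=0$, is continuous on
$[\frac12,1]\times[0,\infty)$. Since $V_q\to k\phi_1$ uniformly, the last quotient in
\eqref{test} tends uniformly to $-k\phi_1\log(k\phi_1)$. As
$\int_\Omega a\phi_1^2=\|\phi_1\|^2/\lambda_1>0$, we obtain
\[
\frac{\mu(q)-1}{1-q}\to-\frac{\int_\Omega a\phi_1^2\log(k\phi_1)}{\int_\Omega a\phi_1^2}
=\log\frac{t_*}k .
\]
Hence $\mu(q)^{1/(1-q)}\to t_*/k$. By Proposition \ref{cont},
\[
\lambda_1^{1/(1-q)}U_q=\mu(q)^{1/(1-q)}V_q\to t_*\phi_1\quad\text{in }\W.\qedhere
\]
\end{proof}

\section{Positivity and proofs of the theorems}\label{s4}

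The next two results are for Theorem \ref{second}. Boundary point lemmas with unbounded
coefficients are well known, see e.g.\ \cite{R}. We prove the version that we need.

\begin{lemma}\label{hopf}
Let $u\in\W$ be positive in $\Omega$, and suppose that $\Delta u\le gu/d$ a.e.\ for some
$0\le g\in L^r(\Omega)$. Then $u\in\Po$.
\end{lemma}

\begin{proof}
Fix $x_0\in\partial\Omega$ and a ball $B_\rho(y)\subset\Omega$ touching $\partial\Omega$
at $x_0$. Let $h_0$ be harmonic in $A:=\{\rho/2<|x-y|<\rho\}$, equal to $1$ on the inner
sphere and to $0$ on the outer one. By scaling, there are $\kappa,M>0$ depending only on
$N$ such that
\[
\partial_\nu h_0(x_0)=-\kappa/\rho,\qquad h_0\le M(\rho-|x-y|)/\rho\le Md/\rho .
\]
Let $z\in W_D^{2,r}(A)$ solve $-\Delta z=Mg/\rho$. Then $z\ge0$, and the rescaled $L^r$
estimate gives $|\nabla z|\le C\rho^{-N/r}\|g\|_{L^r}$, with $C$ independent of $\rho$.
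Since $r>N$, we can fix $\rho$ so small that $h:=h_0-z$ has $\partial_\nu h(x_0)<0$.
Note that $\Delta h=Mg/\rho\ge gh/d$.

Let $\delta>0$ be the minimum of $u$ on the inner sphere. Then $\delta h-u$ is
nonpositive on $\partial A$, and subharmonic on the set where it is positive. So
$\delta h\le u$ in $A$, whence $\partial_\nu u(x_0)\le\delta\,\partial_\nu h(x_0)<0$.
\end{proof}

Subsolutions of the power type used next come from \cite{HMV} (for $p=0$) and
\cite{KRQU17}.

\begin{proposition}\label{mono}
If $0\le p<q<1$, then
\[
\frac{U_p^{1-p}}{1-p}\le\frac{U_q^{1-q}}{1-q}\quad\text{in }\Omega .
\]
Moreover, $U_p\in\Po$ implies $U_q\in\Po$.
\end{proposition}

\begin{proof}
The function $G(s):=\big(\frac{1-q}{1-p}s^{1-p}\big)^{1/(1-q)}$ is convex and satisfies
$G'(s)s^p=G(s)^q$ for $s>0$. On $\{U_p>0\}$ we have $-\Delta U_p=aU_p^p$, by Proposition
\ref{cont} if $p=0$. On this set, therefore,
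\[
-\Delta G(U_p)\le G'(U_p)\,aU_p^p=a\,G(U_p)^q .
\]
Lemma \ref{comp} gives $G(U_p)\le U_q$, which is the stated inequality. If $U_p\in\Po$,
it follows that $U_q^{1-q}\ge cd$ for some $c>0$. Then
$\Delta U_q\le a^-U_q^q\le c^{-1}a^-U_q/d$, and Lemma \ref{hopf} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Existence, uniqueness and (i) are in Proposition \ref{gs}. The continuity of
$U_q=m(q)^{1/(1-q)}V_q$ on $[0,1)$ follows from Proposition \ref{cont}. With Proposition
\ref{gs}, this gives (ii). Assertion (iii) is Proposition \ref{limit}. By (i), a solution
in $\Po$ must equal $U_q$, which gives the description of $\Ia$. Finally, $\Po$ is an open
cone of $C_0^1(\overline\Omega)$ containing $t_*\phi_1$. So the rest of (iv) follows from
the continuity of $U_q$ and from (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
(i) By Theorem \ref{main} (iv), $\Ia$ is open and nonempty. By Proposition \ref{mono}, it
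contains $[p,1)$ whenever it contains $p$.

(ii) Here $U_0=\So(a)$. Proposition \ref{mono} with $p=0$ gives $U_q>0$ in $\Omega$, and
$U_q\in\Po$ if $\So(a)\in\Po$. If $a\ge0$ near $\partial\Omega$, apply Lemma \ref{hopf}
with $g=a^-d\,U_q^{q-1}\in L^r(\Omega)$.

In the radial case we argue as in \cite{KRQU}. By uniqueness $U_q$ is radial, so
$U_q\notin\Po$ would force $\partial_\nu U_q=0$ on all of $\partial\Omega$. Testing with
$(U_q+\varepsilon)^{-q}$, $0<\varepsilon<1$, would then give
\[
\int_\Omega a\Big(\frac{U_q}{U_q+\varepsilon}\Big)^q
\le-q\int_\Omega\frac{|\nabla U_q|^2}{(U_q+1)^{q+1}}<0 .
\]
Letting $\varepsilon\to0$ we get $\int_\Omega a<0$. This contradicts
$\int_\Omega a=-\int_{\partial\Omega}\partial_\nu\So(a)\ge0$.

(iii) Testing $(P_{a,q})$ with $\psi^2/U_q$ gives Picone's identity
\[
\int_\Omega aU_q^{q-1}\psi^2
=\int_\Omega|\nabla\psi|^2-\int_\Omega\Big|\nabla\psi-\frac\psi{U_q}\nabla U_q\Big|^2 .
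\]
Drop the last term and multiply by $q$.
\end{proof}

\end{document}
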